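\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm-nono}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\ges\geqslant
\let\les\leqslant
\let\sm\setminus
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
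\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title{Rank two bundles on Lefschetz covers and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartshorne's conjecture predicts that rank two vector bundles on projective spaces of large dimension split. We show that its analogue fails, in every dimension $n\ges3$, on manifolds which resemble complete intersections: they are simply connected, their Picard group is $\bZ$, their line bundles have no intermediate cohomology, and their rational cohomology is that of $\bP^n$ outside the middle degree.

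The manifolds are covers of $\bP^n$ of degree $n!$, and the Chern classes of the bundles can be prescribed arbitrarily. They contain smooth ample subvarieties of codimension two which have the numerical invariants of a complete intersection without being one. The conjecture for $\bP^n$ itself is not decided here; we show that it amounts to the absence of sections for special covers of the same kind.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hartshorne~\cite{hart} conjectured that smooth subvarieties of codimension two in $\bP^n$, $n\ges7$, are complete intersections; equivalently, that rank two vector bundles on these spaces split. Much of the evidence is topological: by the theorems of Barth~\cite{barth} and Larsen~\cite{larsen}, such subvarieties look like complete intersections in low degrees. The known positive results need an extra hypothesis, for instance small degree (Ran~\cite{ran}) or a split normal bundle (Faltings~\cite{falt}).

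Halic~\cite[Section 4]{halic} considered the problem in other ambient varieties and used the G3-property to extend Faltings' criterion to many of them. One would like to know which features of an ambient manifold can force the conclusion with no hypothesis on the normal bundle. Two restrictions are clearly needed. The Grassmannians of planes, which have $b_4=2$, carry the tautological bundle. A non-abelian finite fundamental group can produce indecomposable flat bundles. On simply connected manifolds with $b_2=b_4=1$, however, the examples which we could find in the literature stop in dimension five. The basic ones are the Horrocks--Mumford bundle on $\bP^4$ and the Cayley bundle on the five-dimensional quadric; see~\cite{hm,ottav}, and Mu\~noz--Occhetta--Sol\'a Conde~\cite{mos} for a study of the Fano case.

The purpose of this article is to construct examples in every dimension. We work over $\bC$.

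\begin{thm-nono}[\textit{cf.}~Theorem~\ref{thm:main} and Proposition~\ref{prop:stable}]
Let $n\ges3$, and let $c_1,c_2$ be arbitrary integers. There exist a smooth projective $n$-fold $X$ and a finite morphism $\pi\colon X\to\bP^n$ of degree $n!$ with the following properties, where $H$ is the class of $\cO_X(1):=\pi^*\cO_{\bP^n}(1)$.
\begin{enumerate}
\item $X$ is simply connected, and $\Pic(X)=\bZ\cdot H$.
\item $H^k(X,\bQ)\cong H^k(\bP^n,\bQ)$ for $k\neq n$, and $H^i(X,\cO_X(m))=0$ for $0<i<n$ and all $m$.
\item $X$ carries an indecomposable rank two vector bundle $\cE$ with
\[
c_1(\cE)=c_1H,\qquad c_2(\cE)=c_2H^2\qquad\text{in }\CH^*(X).
\]
\end{enumerate}
The bundle can be chosen so that it splits on no finite cover of $X$. If $c_1^2-4c_2<-n^2$, one can instead choose $X$ and $\cE$ so that $\cE$ is stable.
\end{thm-nono}

In particular, the Chern roots need not be real. The splitting of unstable bundles, proposed for projective spaces by Grauert--Schneider~\cite{gs}, also fails on these manifolds. The construction works with $\bP^n$ replaced by any smooth projective variety. For subvarieties it gives the following.

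\begin{thm-nono}[\textit{cf.}~Corollary~\ref{cor:sub}]
For every $n\ges5$, there is an $n$-fold $X$ satisfying {\rm(i)} and {\rm(ii)} which contains, for all $m\gg0$, a smooth G3-subvariety $Y$ of codimension two that is not a complete intersection. Its normal bundle is ample, with total Chern class $(1+mH)^2$, and $Y$ has the rational equivalence class and the Hilbert polynomial of a complete intersection of type $(m,m)$.
\end{thm-nono}

These results do not settle Hartshorne's conjecture for $\bP^n$, nor for ambient complete intersections. For $n\ges5$, the integral cohomology shows that our manifolds are not complete intersections. Some discrepancy of this kind is unavoidable when the Chern classes are arbitrary, and for the same reason the degree $n!$ is optimal up to an exponential factor (Section~\ref{ssct:sharp}). What follows from the theorems is that no proof of the conjecture can rest on properties (i) and (ii) of the ambient space alone.

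The article is organized as follows. Section~\ref{sct:triples} studies triples $(T,v_1,v_2)$ consisting of an endomorphism of $\bC^d$ and two vectors. When $v_1,v_2$ generate $\bC^d$ under $T$, the $d\times(d+2)$-matrix $(T\,|\,v_1\,|\,v_2)$ has a two-dimensional kernel. The other triples form a subset of codimension two, but their image in the quotient by $\SL_d$ has codimension $d+1$. The complement of this image is smooth and has the rational cohomology of a sphere. In Section~\ref{sct:cover}, we twist this complement over the base and cut it down to a finite cover; the kernel becomes the bundle $\cE$. Section~\ref{sct:ci} contains the application to subvarieties and the sharpness statements. It ends by showing that every rank two bundle on $\bP^{n+1}$ comes from a section of a cover of this kind.

The ingredients are classical. The space of generating triples is the moduli space of controllable linear systems with two inputs. Its charts and cell decomposition are well known (see~\cite{lbr,rei}), and we include the short proofs. Passing to a finite cover in order to create bundles goes back, for line bundles, to Bloch--Gieseker~\cite{bg}. Smooth covers are obtained by slicing away a locus of high codimension in Kresch--Vistoli~\cite{kv}. The topology is controlled by the Lefschetz theorem of Goresky--MacPherson~\cite{gm}.

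\section{Generating triples}\label{sct:triples}

\subsection{Background}\label{ssct:back}

Topological notions refer to the Euclidean topology. A map is \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. It then induces isomorphisms on cohomology in degrees less than $n$, with any constant coefficients. We need the equidimensional case of the Lefschetz theorem with large fibres.

\begin{thm-nono}[\textit{cf.}~{\cite[Part II, Section 1.1]{gm}}]
Let $A$ be a smooth connected variety, let $n\ges1$, and let $\psi\colon A\to\bP^N$ be a morphism, not necessarily proper, whose non-empty fibres all have dimension $\dim A-n-1$. Then, for a general hyperplane $\Pi$, the inclusion $\psi^{-1}(\Pi)\subset A$ is $n$-connected.
\end{thm-nono}

We also use two facts about the ring $R$ of polynomial invariants of a representation of a reductive group.
\begin{itemize}
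\item (Hilbert) Consider a set of homogeneous invariants of positive degree. If each of their common zeros has $0$ in its orbit closure, then $R$ is finite over the subalgebra which they generate.
\item (Hochster--Roberts~\cite{hr}) The ring $R$ is Cohen--Macaulay.
\end{itemize}

\subsection{Invariants}

\begin{definition}\label{def:triples}
Fix $d\ges2$. Let $V:=\bC^d$ and $\bM:=\End(V)\times V\times V$, with the natural action of $\GL(V)$.
\begin{enumerate}
\item A triple $(T,v_1,v_2)\in\bM$ is \emph{generating} if $V=\bC[T]v_1+\bC[T]v_2$. We denote the set of generating triples by $U$.
\item We define $\SL(V)$-invariant functions $e_1,\dots,e_d$ and $\tau_0,\dots,\tau_d$ on $\bM$ by
\begin{gather*}
\det(t-T)=t^d+e_1t^{d-1}+\dots+e_d,\\
\tau_j:=\det\bigl(v_1,Tv_1,\dots,T^{d-j-1}v_1,\;v_2,Tv_2,\dots,T^{j-1}v_2\bigr).
\end{gather*}
\item We set $R:=\bC[\bM]^{\SL(V)}$ and $C:=\Spec R\sm\{\tau_0=\dots=\tau_d=0\}$. The ring $R$ is trigraded by the degrees in $T$, $v_1$, $v_2$.
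\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:charts}
Let $U_j:=\{\tau_j\neq0\}\subset\bM$.
\begin{enumerate}
\item A generating triple with $\dim\bC[T]v_1=d-j$ lies in $U_j$. Hence $U=U_0\cup\dots\cup U_d$.
\item There is an isomorphism $U_j\cong\GL(V)\times\bA^{2d}$ under which $\GL(V)$ acts by left multiplication on the first factor.
\item The set $\bM\sm U$ has codimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vectors $v_1,\dots,T^{d-j-1}v_1$ form a basis of $\bC[T]v_1$. The quotient $V/\bC[T]v_1$ has dimension $j$ and is generated by $v_2$, so $v_2,\dots,T^{j-1}v_2$ give a basis of it. Thus $\tau_j\neq0$. The inclusion $U_j\subset U$ is clear.

(ii) Let $\beta$ be the matrix whose determinant is $\tau_j$, and consider
\begin{equation}\label{eq:chart}
U_j\lra\GL(V)\times V\times V,\qquad
(T,v_1,v_2)\longmapsto\bigl(\beta,\;\beta^{-1}T^{d-j}v_1,\;\beta^{-1}T^jv_2\bigr).
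\end{equation}
Within each of the two blocks of $\beta$, the map $T$ sends a column to the next one. The images of the last columns of the blocks are $T^{d-j}v_1$ and $T^jv_2$, and they can be prescribed freely. (If a block is empty, the corresponding vector is $v_1$ or $v_2$ itself.) This gives the inverse of~\eqref{eq:chart}.

(iii) If a triple is not generating, then $v_1,v_2$ lie in a proper $T$-stable subspace, hence in a $T$-stable hyperplane. For a fixed hyperplane this imposes $(d-1)+2$ independent linear conditions, and hyperplanes depend on $d-1$ parameters.
\end{proof}

By the lemma, $R[1/\tau_j]=\bC[U_j]^{\SL(V)}$ is the coordinate ring of $\bC^*\times\bA^{2d}$. Therefore $C$ is smooth and irreducible of dimension $2d+1$, and $U\to C$ is a Zariski locally trivial principal $\SL(V)$-bundle.

The action of $\GL(V)/\SL(V)=\bC^*$ defines a grading of $R$ with $\deg e_i=0$ and $\deg\tau_j=1$. We set
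\[
Q:=\Proj R=C/\bC^*=U/\GL(V).
\]
Here we use that the charts $\{\tau_j\neq0\}\cong\bA^{2d}$ cover $\Proj R$, which follows from the finiteness proved in Proposition~\ref{prop:free} below. Let $\cV$ be the vector bundle on $Q$ associated with the representation $V$, and let $L:=c_1(\cV)$. The $\tau_j$ are sections of $\det\cV$.

For distinct numbers $\lambda_1,\dots,\lambda_d$, consider the morphism
\begin{equation}\label{eq:iota}
\iota\colon(\bP^1)^d\lra Q,\qquad
\bigl((x_i:y_i)\bigr)_i\longmapsto\bigl[\operatorname{diag}(\lambda_i),\,(x_i)_i,\,(y_i)_i\bigr].
\end{equation}
A triple with $T=\operatorname{diag}(\lambda_i)$ is generating exactly when no pair $(x_i,y_i)$ vanishes, and the centralizer of $T$ is the diagonal torus. So $\iota$ is a bijection onto the locus where $T$ has eigenvalues $\lambda_1,\dots,\lambda_d$. Moreover, $\iota^*\cV$ is the direct sum of the pull-backs of $\cO_{\bP^1}(1)$ from the $d$ factors.

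\begin{proposition}\label{prop:free}
The invariants $e_1,\dots,e_d,\tau_0,\dots,\tau_d$ are algebraically independent, and $R$ is a free module of rank $d!$ over $\bC[e,\tau]$, with a trihomogeneous basis. In particular,
\[
\nu:=(e,\tau)\colon C\lra\bA^d\times(\bA^{d+1}\sm\{0\})
\]
is finite and flat of degree $d!$.
\end{proposition}

\begin{proof}
Suppose that all $e_i$ and $\tau_j$ vanish at $(T,v_1,v_2)$. Then $T$ is nilpotent, and $v_1,v_2$ lie in a $T$-stable hyperplane. Choose a basis $b_1,\dots,b_d$ such that $Tb_i\in\langle b_1,\dots,b_{i-1}\rangle$ and $v_1,v_2\in\langle b_1,\dots,b_{d-1}\rangle$. Take integers $m_1>\dots>m_{d-1}>0>m_d$ with sum zero. The one-parameter subgroup $b_i\mapsto s^{m_i}b_i$ of $\SL(V)$ drives the triple to $0$ as $s\to0$. By Hilbert's criterion, $R$ is finite over $\bC[e,\tau]$.

Since $\dim R=2d+1$, the $2d+1$ invariants are algebraically independent. As $R$ is Cohen--Macaulay and positively graded by the total degree, it is free over $\bC[e,\tau]$. Lifting a trihomogeneous basis of $R/(e,\tau)$ gives a basis of $R$.

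The rank equals the degree of the induced finite morphism $\bar\nu\colon Q\to\bA^d\times\bP^d$, that is, the number of points of its general fibre. By~\eqref{eq:iota}, this is the degree of a morphism $(\bP^1)^d\to\bP^d$ given by sections of $\cO(1,\dots,1)$, which is $d!$.
\end{proof}

\subsection{Topology of the quotient}

\begin{proposition}\label{prop:top}
We have $\pi_1(C)=\pi_2(C)=0$, and $H^k\bigl(C,\bZ[1/d!]\bigr)=0$ for $0<k\les2d$.
\end{proposition}

\begin{proof}
The complement of $U$ in the vector space $\bM$ has real codimension at least four, so $\pi_1(U)=\pi_2(U)=0$. As $\SL(V)$ is connected and simply connected, the first assertion follows from the homotopy sequence of $U\to C$.

Let $S_j\subset Q$ be the locus where $\dim\bC[T]v_1=d-j$. By Lemma~\ref{lm:charts}(i), it lies in the chart $\{\tau_j\neq0\}\cong\bA^{2d}$. In the coordinates~\eqref{eq:chart}, it is defined by the vanishing of the last $j$ entries of $\beta^{-1}T^{d-j}v_1$. Thus $S_j\cong\bA^{2d-j}$. The unions $S_j\cup\dots\cup S_d$ are closed, so $Q$ is paved by affine spaces, one of each dimension $d,\dots,2d$. This determines the cohomology with compact supports. Since $Q$ is smooth of dimension $2d$, Poincar\'e duality gives
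\[
H^k(Q,\bZ)\cong\bZ\quad\text{for }k=0,2,\dots,2d,\qquad H^k(Q,\bZ)=0\quad\text{otherwise.}
\]

Set $\Lambda:=\bZ[1/d!]$. The map $\bar\nu\colon Q\to\bA^d\times\bP^d$ is a proper map of degree $d!$ between oriented manifolds. Hence $\bar\nu^*$ is split injective with coefficients in $\Lambda$. Both sides are free of the same rank in each degree, so $\bar\nu^*$ is bijective, and $H^*(Q,\Lambda)=\Lambda[L]/(L^{d+1})$. The $\bC^*$-bundle $C\to Q$ has Euler class $\pm L$, and its Gysin sequence gives the second assertion.
\end{proof}

\begin{remark}
The variety $Q$ parametrizes the submodules of colength $d$ in $\bC[t]^2$. The locus $e_1=\dots=e_d=0$ is a Schubert variety in the affine Grassmannian of $\GL_2$, and $Q\to\bA^d$ is its Beilinson--Drinfeld deformation. The proposition reflects the classical fact that the cohomology of the loop space $\Omega S^3$ is a divided power algebra on one class of degree two. This viewpoint suggested the construction, but it is not used below.
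\end{remark}

\section{Lefschetz covers and rank two bundles}\label{sct:cover}

In this section, $W$ is a smooth connected projective variety of dimension $n$, with a very ample line bundle $\cO(1)$ of class $H$. We use the same symbols for their pull-backs to varieties over $W$.

\begin{definition}\label{def:lef}
A finite surjective morphism $\pi\colon X\to W$, with $X$ smooth and connected, is a \emph{Lefschetz cover} if the following hold.
\begin{enumerate}
\item The maps $\pi_1(X)\to\pi_1(W)$ and $\Pic(W)\to\Pic(X)$ are isomorphisms.
\item The map $H^k(W,\bQ)\to H^k(X,\bQ)$ is an isomorphism for $k\neq n$.
\item The sheaf $\pi_*\cO_X$ is a direct sum of powers of $\cO(1)$.
\end{enumerate}
\end{definition}

The model is a finite linear projection to $\bP^n$ of a smooth complete intersection of dimension $n\ges3$. For $W=\bP^n$, condition (iii) implies $H^i(X,\cO(m))=0$ for $0<i<n$ and all $m$.

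\subsection{The construction}

\begin{notation}\label{not:constr}
Fix $d\ges2$ and integers $c_1,c_2$. Set
\[
a:=c_1+d,\qquad h:=c_2+dc_1+\binom{d+1}{2},\qquad w_j:=c_2+c_1j+j^2\quad(0\les j\les d).
\]
Let $\widehat W$ be the complement of the zero section in $\Tot\cO(-1)$, so that sections of $\cO(m)$ are functions of weight $m$ on $\widehat W$. The group
\[
G:=\{(s,\gamma)\in\bC^*\times\GL(V)\mid\det\gamma=s^h\}
\]
acts on $\widehat W\times U$ by
\[
(s,\gamma)\cdot(x;\,T,v_1,v_2):=\bigl(sx;\;s\,\gamma T\gamma^{-1},\;s^{-a}\gamma v_1,\;\gamma v_2\bigr).
\]
We define $\cX:=(\widehat W\times U)/G$.
\end{notation}

The group $G$ is a split extension of $\bC^*$ by $\SL(V)$. So $\cX=(\widehat W\times C)/\bC^*$ is a Zariski locally trivial fibre bundle over $W$ with fibre $C$, and $\widehat W\times U\to\cX$ is a principal $G$-bundle. Let $\cM$ be the vector bundle on $\cX$ associated with the representation $(s,\gamma)\mapsto\gamma$. By construction, $\det\cM\cong\cO(h)$, and there are tautological homomorphisms
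\begin{equation}\label{eq:data}
T\colon\cM(-1)\to\cM,\qquad v_1\colon\cO(a)\to\cM,\qquad v_2\colon\cO\to\cM.
\end{equation}
For a generating triple, $V/TV$ is spanned by $v_1,v_2$. We therefore obtain a \emph{vector bundle $\cE$ of rank two} on $\cX$ from the exact sequence
\begin{equation}\label{eq:E}
0\lra\cE\lra\cM(-1)\oplus\cO(a)\oplus\cO\xrightarrow{\;(T,v_1,v_2)\;}\cM\lra0.
\end{equation}

Every trihomogeneous element of $R$ transforms under $G$ by a power of $s$, so it defines a section of a power of $\cO(1)$ on $\cX$. The weight of $e_i$ is $i$. The weight of $\tau_j$ is
\[
h-a(d-j)+\binom{d-j}{2}+\binom j2=h-ad+\binom d2+(a-d)j+j^2=w_j.
\]

\begin{definition}\label{def:X}
Let $f_i\in H^0(W,\cO(i))$, $1\les i\les d$, and $g_j\in H^0(W,\cO(w_j))$, $0\les j\les d$. Assume that the $g_j$ have no common zero. We define
\[
X(f,g):=\{e_i=f_i,\ \tau_j=g_j\ \text{ for all }i,j\}\subset\cX,
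\]
and denote its projection to $W$ by $\pi$.
\end{definition}

\begin{lemma}\label{lm:basic}\leavevmode
\begin{enumerate}
\item The morphism $\pi\colon X(f,g)\to W$ is finite and flat of degree $d!$, and $\pi_*\cO$ is a direct sum of powers of $\cO(1)$.
\item In $\CH^*(\cX)$, we have $c_1(\cE)=c_1H$ and $c_2(\cE)=c_2H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\bV$ be the total space of $\bigoplus_i\cO(i)\oplus\bigoplus_j\cO(w_j)$ over $W$. Let $\bV^\circ\subset\bV$ be the open subset where the last $d+1$ components do not all vanish. The sections $e_i,\tau_j$ define a morphism
\begin{equation}\label{eq:Phi}
\Phi\colon\cX\lra\bV^\circ,
\end{equation}
which is $\mathrm{id}\times\nu$ locally over $W$. By Proposition~\ref{prop:free}, it is finite and flat of degree $d!$. A trihomogeneous basis of $R$, with weights $m_k$, gives $\Phi_*\cO_\cX\cong\bigoplus_k\cO(-m_k)$. Now $\pi$ is the base change of $\Phi$ by the section $(f,g)\colon W\to\bV^\circ$.

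(ii) We have $c_1(\cM(-1))=c_1(\cM)-dH$ and
\[
c_2(\cM(-1))=c_2(\cM)-(d-1)\,c_1(\cM)H+\tbinom d2H^2.
\]
Since $c_1(\cM)=hH$, it follows that
\[
c(\cM(-1))/c(\cM)=1-dH+\bigl(h+\tbinom d2\bigr)H^2+\cdots.
\]
By~\eqref{eq:E}, $c(\cE)$ is the product of this class and $1+aH$. Its coefficients in degrees one and two are $a-d=c_1$ and $h+\binom d2-ad=c_2$.
\end{proof}

Two degeneracy loci will be needed. Let $\sigma\colon\cE\to\cO$ be the projection to the last summand in~\eqref{eq:E}. Let $Z\subset X(f,g)$ be the zero scheme of $\sigma$, and let $D\subset X(f,g)$ be the zero scheme of $\det T$. The sequence~\eqref{eq:E} gives
\begin{equation}\label{eq:coker}
\coker\sigma\cong\cM/\im(T,v_1).
\end{equation}
Thus $Z$ is defined by the maximal minors of the $d\times(d+1)$-matrix $(T\,|\,v_1)$. In particular, $Z\subset D$.

\begin{proposition}\label{prop:general}
Suppose that $d\ges n\ges3$ and that $w_j\ges1$ for all $j$. Choose the sections $f_1,\dots,f_d,g_0,\dots,g_d$ one after another, each of them general. Then $X:=X(f,g)$ has the following properties.
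\begin{enumerate}
\item The morphism $\pi\colon X\to W$ is a Lefschetz cover. Moreover, $\pi^*$ is an isomorphism on $H^k(\,\cdot\,,\bZ[1/d!])$ for $k<n$.
\item The scheme $Z$ is non-empty and smooth of codimension two, with class $c_2H^2$.
\item The scheme $D$ is a reduced and irreducible divisor of class $dH$.
\end{enumerate}
\end{proposition}

\begin{proof}
The line bundles $\cO(i)$ and $\cO(w_j)$ are very ample. As $d+1>n$, general $g_j$ have no common zero. So $X$ is defined, and it is projective by Lemma~\ref{lm:basic}.

(i) Put $r:=2d+1$. Relabel the line bundles as $\cL_1,\dots,\cL_r$, the sections $e_i,\tau_j$ as $y_1,\dots,y_r$, and the sections $f_i,g_j$ as $s_1,\dots,s_r$. Let
\[
\cX_k:=\{y_1=s_1,\dots,y_k=s_k\},\qquad\text{so that}\quad\cX=\cX_0\supset\dots\supset\cX_r=X.
\]

\emph{Claim.} Each $\cX_k$ is smooth and connected of dimension $n+r-k$, and the inclusion $\cX_k\subset\cX_{k-1}$ is $n$-connected.

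We use induction on $k$; the variety $\cX_0$ is smooth and connected of dimension $n+r$. A basis of $H^0(W,\cL_k)$, together with $y_k$, defines a morphism $\psi\colon\cX_{k-1}\to\bP^N$. It factors as
\[
\cX_{k-1}\xrightarrow{\;(y_k,\dots,y_r)\;}\Tot(\cL_k\oplus\dots\oplus\cL_r)\lra\Tot(\cL_k)\lra\bP^N.
\]
The first arrow is a base change of~\eqref{eq:Phi}, so it is finite and surjective onto an open subset. The second is a vector bundle of rank $r-k$. The third is injective, because $\cL_k$ is very ample. Hence every non-empty fibre of $\psi$ has dimension
\[
r-k=\dim\cX_{k-1}-n-1.
\]
The pre-image of a general hyperplane is $\{y_k=s_k\}$ with $s_k$ general. Bertini's theorem and the Lefschetz theorem of Section~\ref{ssct:back} now prove the claim.

Thus $X$ is smooth and connected, and $X\subset\cX$ is $n$-connected. We apply Proposition~\ref{prop:top} to the fibre $C$ of $\cX\to W$. The homotopy sequence shows that $\cX\to W$ is $3$-connected. The Leray spectral sequence shows that it induces isomorphisms on $H^k(\,\cdot\,,\bZ[1/d!])$ for $k\les2d$. Consequently, $\pi$ induces isomorphisms on fundamental groups, on $H^1(\,\cdot\,,\bZ)$ and $H^2(\,\cdot\,,\bZ)$, and on $H^k(\,\cdot\,,\bZ[1/d!])$ for $k<n$.

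Since $\pi^*$ respects Hodge structures, it is bijective on $H^1(\cO)$ and $H^2(\cO)$. The exponential sequence then gives $\Pic(W)\cong\Pic(X)$. For $k>n$, the map $\pi^*$ is injective on rational cohomology, and the two sides have equal dimension by Poincar\'e duality. The last condition of Definition~\ref{def:lef} is Lemma~\ref{lm:basic}(i).

(ii) On $U$, the matrix $(T\,|\,v_1)$ has rank at least $d-1$, and its entries are independent coordinates. So its maximal minors define a smooth subvariety of codimension two in $U$, and hence in $\cX$. We apply Bertini's theorem to this subvariety, too, at each step of the induction. It follows that $Z$ is smooth of codimension two, or empty. As the zero scheme of a regular section of $\cE^\vee$, it has class $c_2H^2$. This class is non-zero because $c_2=w_0\ges1$.

(iii) The hypersurface $\det T=0$ in $U$ is smooth where $T$ has corank one. Its other points have corank two and form a smooth subvariety of codimension four in $U$. By Bertini's theorem again, $D$ is a divisor in $|\cO_X(d)|$ which is smooth outside a subset of codimension four in $X$. It is therefore normal. Being ample, it is connected, hence irreducible.
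\end{proof}

\subsection{Indecomposability and stability}

\begin{theorem}\label{thm:main}
Let $\dim W=n\ges3$, and let $c_1,c_2$ be arbitrary integers. There exist a Lefschetz cover $\pi\colon X\to W$ of degree $n!$ and a rank two vector bundle $\cE$ on $X$ such that the following hold.
\begin{enumerate}
\item We have $c_1(\cE)=c_1H$ and $c_2(\cE)=c_2H^2$ in $\CH^*(X)$.
\item For every finite surjective morphism $\rho\colon X'\to X$ from a variety, $\rho^*\cE$ is indecomposable.
\end{enumerate}
\end{theorem}

\begin{proof}
Twisting a bundle by $\cO(k)$ replaces $(c_1,c_2)$ by $(c_1+2k,\;c_2+kc_1+k^2)$ and does not affect (ii). We may therefore assume that $c_1\ges0$ and $c_2\ges1$. Then all $w_j$ are positive. Take $d=n$, let $X$ be as in Proposition~\ref{prop:general}, and restrict $\cE$ to $X$. Only (ii) remains to be proved.

Suppose that $\rho^*\cE^\vee=\cL_1\oplus\cL_2$, and write $\rho^*\sigma=(\sigma_1,\sigma_2)$. The common zero set of $\sigma_1,\sigma_2$ is $\rho^{-1}(Z)$, which is non-empty of codimension two. So neither $\sigma_i$ vanishes identically, and each vanishes somewhere. Hence both $\cL_i$ have positive degree with respect to the ample class $\rho^*H$. This contradicts $\cL_1\otimes\cL_2\cong\rho^*\cO(-c_1)$.
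\end{proof}

The bundles obtained in this proof are not stable, because of the section $\sigma$. A different normalization of the Chern classes gives stable ones.

\begin{proposition}\label{prop:stable}
Let $\dim W=n\ges3$ and $\Pic(W)=\bZ\cdot H$. If $c_1^2-4c_2<-n^2$, then some Lefschetz cover of $W$ of degree $n!$ carries a slope stable rank two bundle with Chern classes $c_1H$, $c_2H^2$.
\end{proposition}

\begin{proof}
Take $d=n$. Twisting preserves $c_1^2-4c_2$, so we may assume that $a=c_1+d$ is $0$ or $1$. The discriminant is negative, so all $w_j$ are positive. Let $X$ be as in Proposition~\ref{prop:general}; then $\Pic(X)=\bZ\cdot H$.

Suppose that $\cE$ is not stable. Then there is a non-zero map $\cO(-m)\to\cE$ with $m\les(d-a)/2$. By~\eqref{eq:E}, it consists of sections $\mu$ of $\cM(m-1)$, $p$ of $\cO(m+a)$, and $q$ of $\cO(m)$, such that
\[
T\mu+pv_1+qv_2=0.
\]

First, $q$ does not vanish identically on $D$. Otherwise $q=0$, since $D\in|\cO(d)|$ is reduced and $m<d$. At a point of $D\sm Z$, the map $T$ is not surjective while $(T,v_1)$ is, so $v_1\notin\im T$. The equation then forces $p$ to vanish on $D\sm Z$, hence on $D$. As $m+a<d$, we get $p=0$. Finally $T\mu=0$ gives $\mu=0$, contrary to our assumption.

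At a point of $Z$, on the other hand, $v_2\notin\im(T,v_1)$, so $q$ vanishes there. Since $D$ is irreducible, $D\cap\{q=0\}$ has codimension two and class $dmH^2$. It contains the reduced scheme $Z$ of class $c_2H^2$. Thus $c_2\les dm$, and
\[
c_1^2-4c_2\ges(d-a)^2-2d(d-a)=a^2-d^2\ges-n^2.
\]
This contradicts the hypothesis.
\end{proof}

\section{Applications to complete intersections}\label{sct:ci}

From now on, $W=\bP^n$. A subvariety of codimension two in $X$ is a \emph{complete intersection} if it is the scheme-theoretic intersection of two divisors.

\begin{corollary}\label{cor:sub}
Let $n\ges5$.
\begin{enumerate}
\item There is a Lefschetz cover $X\to\bP^n$ which contains, for all $m\gg0$, a smooth irreducible subvariety $Y$ of codimension two with the following properties:
\begin{itemize}
\item the bundle $\cN_{Y/X}$ is ample, $\cd(X\sm Y)=1$, and $Y$ is G3 in $X$;
\item $c(\cN_{Y/X})=(1+mH)^2$, and $Y$ has the class in $\CH^2(X)$ and the Hilbert polynomial of a complete intersection of type $(m,m)$;
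\item $Y$ is not a complete intersection.
\end{itemize}
\item For every $k\ges0$, some Lefschetz cover $X\to\bP^n$ contains a smooth irreducible subvariety $Z$ of codimension two with $[Z]=H^2$ and $\det\cN_{Z/X}\cong\cO_Z(-k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
On a Lefschetz cover of $\bP^n$, $n\ges5$, every subvariety of codimension two has rational cohomology class a positive multiple of $H^2$. Any two of them therefore meet. So a non-empty smooth subscheme of pure codimension two is irreducible. Part (ii) now follows from Proposition~\ref{prop:general} with $(c_1,c_2)=(k,1)$, since $\cN_{Z/X}=\cE^\vee|_Z$.

For (i), apply Theorem~\ref{thm:main} with $c_1=c_2=0$. For $m\gg0$, the bundle $\cF:=\cE(m)$ is ample and globally generated. Let $Y$ be the zero scheme of a general section. It is smooth of codimension two, with normal bundle $\cF|_Y$. As $c(\cF)=(1+mH)^2$, the numerical assertions follow from Riemann--Roch and the Koszul sequence
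\[
0\lra\cO(-2m)\lra\cF^\vee\lra\cI_Y\lra0.
\]
The zero scheme of a regular section of an ample bundle of rank two is an ample subvariety in Ottem's sense, and its complement has cohomological dimension one \cite[Proposition~4.5, Theorem~5.4]{ottem}. A smooth connected subvariety with ample normal bundle and $\cd(X\sm Y)\les n-2$ is G3, by results of Hartshorne and Speiser; see~\cite[Section 2.1]{halic}.

Suppose that $Y$ is cut out by sections of $\cO(\alpha)$ and $\cO(\beta)$. Line bundles on $X$ have no $H^1$, so the surjection $\cO(-\alpha)\oplus\cO(-\beta)\to\cI_Y$ lifts to a map $\varphi$ with target $\cF^\vee$. On $Y$, both bundles map isomorphically onto $\cI_Y/\cI_Y^2$. Hence $\det\varphi$ has no zero on $Y$. Every non-zero effective divisor of $X$ is ample and meets $Y$, so $\det\varphi$ has no zero at all. Then $\cE$ splits, a contradiction.
\end{proof}

\begin{remark}
The subvarieties $Y$ in (i) move in a covering family whose members through a point are parametrized by an open subset of a linear space. They meet every subvariety of dimension at least two. So they satisfy the hypotheses of Halic's criterion \cite[Theorem~4.4]{halic} with $\cL_1=\cL_2=\cO(m)$, except that $\cN_{Y/X}$ only has the Chern classes of $\cL_1\oplus\cL_2$. The splitting hypothesis of that criterion therefore cannot be replaced by its numerical counterpart, however large the dimension is.
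\end{remark}

\subsection{Sharpness}\label{ssct:sharp}

The next statement is a form of Schwarzenberger's integrality conditions, with the usual proof by Steenrod operations.

\begin{proposition}\label{prop:sharp}
Let $\pi\colon X\to\bP^n$ be any finite cover with $X$ smooth. Suppose that $X$ carries a rank two bundle with Chern classes $c_1H$, $c_2H^2$ in $H^*(X,\bZ)$. Let $p$ be a prime such that $x^2-c_1x+c_2$ is irreducible modulo $p$. Then $H^{p+1}$ is divisible by $p$ in $H^*(X,\bZ)$, and $p^{\lfloor n/(p+1)\rfloor}$ divides $\deg\pi$.
\end{proposition}

\begin{proof}
Let $P^1$ be the first Steenrod power modulo $p$ (that is, $Sq^2$ if $p=2$). If a rank two bundle has Chern roots $\xi,\eta$, then $P^1(\xi\eta)=\xi^p\eta+\xi\eta^p$. Let $\alpha,\beta\in\bF_{p^2}$ be the roots of $x^2-c_1x+c_2$. They are distinct, with $\alpha^p=\beta$ and $\beta^p=\alpha$. Evaluating the symmetric polynomial above at the given Chern classes yields
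\[
P^1(c_2H^2)=(\alpha^2+\beta^2)H^{p+1}.
\]
The Cartan formula gives $P^1(c_2H^2)=2\alpha\beta H^{p+1}$. So $(\alpha-\beta)^2H^{p+1}=0$, and $H^{p+1}$ vanishes modulo $p$. The last assertion follows from $\deg\pi=H^n$.
\end{proof}

Choose $c_1,c_2$ so that the polynomial is irreducible modulo every prime $p\les n$. Then $\pi^*$ is not bijective on $H^{2p+2}(\,\cdot\,,\bZ_{(p)})$ for any $p<n$. So in Proposition~\ref{prop:general}(i) one must invert at least the primes with $2p+2<n$, whatever cover is used. Moreover, by the estimates of Mertens and Chebyshev,
\[
\log\deg\pi\;\ges\;\sum_{p\les n}\Bigl\lfloor\frac n{p+1}\Bigr\rfloor\log p\;=\;n\log n-O(n)\;=\;\log n!-O(n).
\]
Thus the degree in Theorem~\ref{thm:main} can be lowered at most by an exponential factor.

\begin{remark}\label{rmk:notci}
For $n\ges5$, the covers $X\to\bP^n$ of Proposition~\ref{prop:general} are never isomorphic to complete intersections in a projective space. Otherwise $H^4(X,\bZ)=\bZ\cdot H^2$. Since $X\subset\cX$ is $n$-connected, $c_2(\cM)$ would then be a multiple of $H^2$ on $\cX$, and so it would vanish on the fibre $C$. As $H^2(C,\bZ)=0$, the Gysin sequence of $C\to Q$ would give $c_2(\cV)\in\bZ\cdot L^2$. This is impossible: in the torsion-free group $H^4((\bP^1)^d,\bZ)$ we have $\iota^*L^2=2\,\iota^*c_2(\cV)\neq0$.
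\end{remark}

\subsection{A remark on Hartshorne's conjecture}

The covers of Definition~\ref{def:X} also govern the original problem, if we allow special forms $f,g$ and arbitrary integers $c_1,c_2$. (When $w_j<0$, necessarily $g_j=0$.) The proof uses the usual spectral correspondence. A related description of bundles on $\bP^{n+1}$, by nilpotent endomorphisms of bundles on $\bP^n$, is due to Mohan Kumar~\cite{kumar}.

\begin{proposition}\label{prop:univ}
For $n\ges1$, the following conditions are equivalent.
\begin{enumerate}
\item There is an indecomposable rank two vector bundle on $\bP^{n+1}$.
\item Some cover $X(f,g)\to\bP^n$, in which no $g_j$ is a non-zero constant, has a section.
\end{enumerate}
\end{proposition}

\begin{proof}
A section of $\cX\to\bP^n$ is the same as a rank $d$ bundle $\cM$ on $\bP^n$, with an isomorphism $\det\cM\cong\cO(h)$ and homomorphisms~\eqref{eq:data} which are generating at every point. Such a section lies in $X(f,g)$ for $f_i=e_i(T)$ and $g_j=\tau_j(T,v_1,v_2)$. The integer $h$ is arbitrary, because $c_2$ is. Let $(x_0:\dots:x_n:t)$ be coordinates on $\bP^{n+1}$, and let $\varpi$ be the projection to $\bP^n$ from the point $o=(0:\dots:0:1)$.

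Given such data, let $\cF$ be the kernel of the surjection
\[
(T-t,v_1,v_2)\colon\varpi^*\cM(-1)\oplus\cO(a)\oplus\cO\lra\varpi^*\cM
\]
on $\bP^{n+1}\sm\{o\}$. The projection $\varphi\colon\cF\to\cO(a)\oplus\cO$ is an isomorphism outside the hypersurface $\det(t-T)=0$, which misses $o$. So $\cF$ and $\varphi$ extend across $o$, with $\cF$ locally free of rank two. The sheaf $\cG:=\coker\varphi\cong\coker(T-t)$ satisfies $\varpi_*\cG=\cM$, and $t$ acts on it as $T$.

Conversely, every rank two bundle on $\bP^{n+1}$ has a twist $\cF$ with a map $\varphi\colon\cF\to\cO(a)\oplus\cO$ that is invertible at $o$ and has determinant of degree $d\ges2$. Its cokernel $\cG$ is Cohen--Macaulay of dimension $n$, with support finite over $\bP^n$. So $\cM:=\varpi_*\cG$ is locally free of rank $d$. Multiplication by $t$ and the two generators of $\cG$ give data~\eqref{eq:data} which are generating at every point.

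It remains to show that $\cF$ splits exactly when some $g_j$ is a non-zero constant. Put $S:=\bC[x_0,\dots,x_n]$ and $N:=H^0_*(\cG)=H^0_*(\cM)$, where $H^i_*$ denotes the sum of the cohomology groups of all twists.

If $g_j$ is a non-zero constant, the columns of $\tau_j$ identify $\cM$ with a sum of line bundles. Then $v_1,v_2$ generate $N$ over $S[t]$, and $H^i_*(\cG)=0$ for $0<i<n$. Hence $H^i_*(\cF)=0$ for $1\les i\les n$, and $\cF$ splits by Horrocks' criterion~\cite{horrocks}.

If $\cF$ splits, then $N$ is the cokernel of a $2\times2$-matrix over $S[t]$ whose determinant is monic in $t$, up to a scalar. So $N$ is Cohen--Macaulay of dimension $n+1$ and finite over $S$, hence free of rank $d$. It is generated by $v_1,v_2$ over $S[t]$, so the triple induced on $N/(x_0,\dots,x_n)N$ is generating. By Lemma~\ref{lm:charts}(i), some form $g_j$ does not vanish at the origin. It is then a non-zero constant.
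\end{proof}

\begin{thebibliography}{MOS14}

\bibitem[Bar70]{barth} W.~Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. \textbf{92} (1970), 951--967.

\bibitem[BG71]{bg} S.~Bloch and D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem[Fal81]{falt} G.~Faltings, \emph{Ein Kriterium f\"ur vollst\"andige Durchschnitte}, Invent. Math. \textbf{62} (1981), 393--401.

\bibitem[GM88]{gm} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Ergeb. Math. Grenzgeb. (3), vol.~14, Springer, Berlin, 1988.

\bibitem[GS77]{gs} H.~Grauert and M.~Schneider, \emph{Komplexe Unterr\"aume und holomorphe Vektorraumb\"undel vom Rang zwei}, Math. Ann. \textbf{230} (1977), 75--90.

\bibitem[Hal26]{halic} M.~Halic, \emph{G3-criteria and applications}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Art.~18.

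\bibitem[Har74]{hart} R.~Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem[HR74]{hr} M.~Hochster and J.\,L.~Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

\bibitem[Hor64]{horrocks} G.~Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc. London Math. Soc. (3) \textbf{14} (1964), 689--713.

\bibitem[HM73]{hm} G.~Horrocks and D.~Mumford, \emph{A rank $2$ vector bundle on $\bP^4$ with $15{,}000$ symmetries}, Topology \textbf{12} (1973), 63--81.

\bibitem[KV04]{kv} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192.

\bibitem[LR03]{lbr} L.~Le Bruyn and M.~Reineke, \emph{Canonical systems and non-commutative geometry}, preprint arXiv:math/0303304 (2003).

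\bibitem[MK97]{kumar} N.~Mohan Kumar, \emph{Construction of rank two vector bundles on $\bP^4$ in positive characteristic}, Invent. Math. \textbf{130} (1997), 277--286.

\bibitem[MOS14]{mos} R.~Mu\~noz, G.~Occhetta and L.\,E.~Sol\'a Conde, \emph{On rank $2$ vector bundles on Fano manifolds}, Kyoto J. Math. \textbf{54} (2014), 167--197.

\bibitem[Ott90]{ottav} G.~Ottaviani, \emph{On Cayley bundles on the five-dimensional quadric}, Boll. Un. Mat. Ital. A (7) \textbf{4} (1990), 87--100.

\bibitem[Ott12]{ottem} J.\,C.~Ottem, \emph{Ample subvarieties and $q$-ample line bundles}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem[Ran83]{ran} Z.~Ran, \emph{On projective varieties of codimension $2$}, Invent. Math. \textbf{73} (1983), 333--336.

\bibitem[Rei05]{rei} M.~Reineke, \emph{Cohomology of non-commutative Hilbert schemes}, Algebr. Represent. Theory \textbf{8} (2005), 541--561.

\end{thebibliography}

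\end{document}
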